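\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\nor}[1]{\|#1\|}
\newcommand{\sk}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[From Bernstein to Markov on the Hamming cube]
{From Bernstein to Markov on the Hamming cube:\\ the sharp constant for large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the norm of the Laplacian on polynomials of degree $d$ in $L^p$ of the Hamming cube, maximized over the dimension, is of order $d\min\{p,d\}$ whenever $p\geq\max\{2,\log d\}$. The norm of the gradient has the order of the square root of this quantity. For the remaining $p\geq2$ we determine the norm of the Laplacian up to a factor $d^{2/p}$. We also lower the best known power of $d$ for every $p>3$.
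\end{abstract}

\maketitle

\section{Motivation}
\label{motivation}

Let $f$ be a polynomial of degree $d$ on the Hamming cube and let $\Delta$ be the Laplacian. In $L^2$ one has the Bernstein-type bound $\nor{\Delta f}_2\leq d\nor f_2$. In $L^\infty$ the best bound valid in all dimensions is of Markov type, with $d^2$ in place of $d$. This paper is about what happens in between.

The basic dimension-free estimate is due to Eskenazis and Ivanisvili \cite{EI2}. It rests on the complex hypercontractivity theorems of Weissler \cite{W} and of Ivanisvili and Nazarov \cite{IN}; see also Volberg \cite{V}. It gives a power of $d$ which increases from $1$ to $2$ as $p$ runs from $2$ to $\infty$. Domelevo et al.\ \cite{DD} obtained linear growth in $d$, but with a product of $L^2$ and $L^{p+\varepsilon}$ norms in place of $\nor f_p$. For $1<p<2$ linear growth is known to fail; see the account in Heilman and Ivanisvili \cite{HI}.

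In Gauss space the picture for $p\geq2$ has recently become complete. The question was raised in \cite{EI1}. Kosov \cite{K} answered it for even integers $p$ by applying the $L^2$ theory to powers of polynomials. For other $p>4$ he improved the known power of $d$ by applying the estimate of \cite{EI1} to the same powers. Chen, Chewi, Lu and Zhang \cite{CCLZ} then proved that the optimal constant for the gradient has order $\sqrt{d/p}$ for all $p\geq2$. A different proof of the Gaussian conjecture for $p\geq 2$ is in \cite{I}. The argument of \cite{CCLZ} uses complex Gaussian rotations, which are not available on the cube.

Here we find the joint dependence on $p$ and $d$ on the cube for all $p\geq\log d$. The answer differs from the Gaussian one. The constant for the gradient is of order $\sqrt{pd}$, so it grows with $p$, and it does so until it meets Markov's bound at $p\approx d$.

The upper estimate adapts Kosov's idea of taking powers. On the cube there is no chain rule, and the loss of it must not cost a factor depending on $p$. We replace it by a two-point inequality for real tensor powers which has an absolute constant. This inequality controls the derivative of $\nor f_p^p$ along the heat flow in every complex direction of time. The lower estimate comes from an explicit polynomial.

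We should say at once what is not proved. For a fixed $p>2$ outside $4\Z+2$ we do not obtain a bound linear in $d$, and for $2<p\leq3$ we do not improve the power of $d$ found in \cite{EI2}.

\section{Polynomials on the Hamming cube}
\label{cube}

Let $\Omega=\{-1,1\}^n$ carry the uniform probability measure, with expectation $\E$. Each $f:\Omega\to\C$ has an expansion $f=\sum_A\hat f(A)x^A$, where $x^A=\prod_{j\in A}x_j$. We write $f\in\cP_d$ if $\hat f(A)=0$ for $|A|>d$. Throughout, $d\geq1$ is an integer.

Let $x^{(j)}$ be the point $x$ with the $j$-th sign changed, and put
$$
D_jf(x)=\frac{f(x)-f(x^{(j)})}2,\qquad \Delta=\sum_{j=1}^nD_j,\qquad |\nabla f|^2=\sum_{j=1}^n|D_jf|^2 .
$$
Each $D_j$ is an orthogonal projection in $L^2$, and $\Delta x^A=|A|x^A$. For $z,t\in\C$ define
$$
T_zx^A=z^{|A|}x^A,\qquad P_t=e^{-t\Delta}=T_{e^{-t}} .
$$
These operators preserve $\cP_d$. For $-1\leq z\leq1$ the operator $T_z$ is an average of translations, hence a contraction on every $L^p$.

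We are interested in the constants
$$
B(p,d)=\sup\frac{\nor{\Delta f}_p}{\nor f_p},\qquad G(p,d)=\sup\frac{\nor{\,|\nabla f|\,}_p}{\nor f_p},
$$
where the suprema are over all $n$ and all nonzero $f\in\cP_d$. For a positive integer $k\leq p$ set
$$
\gamma(p,k)=\frac2\pi\arcsin\frac{|p-2k|}p\leq\frac{|p-2k|}p .
$$
The following is our main result.

\begin{thm}
\label{main}
Let $2\leq p<\infty$ and let $k\geq1$ be an odd integer with $|p-2k|\leq2$. There is an absolute constant $C$ such that
$$
2^{-10}\,d\min\{p,d\}\leq B(p,d)\leq C\,d^{1+\gamma(p,k)}\min\{p,d\}
$$
and
$$
2^{-6}\sqrt{d\min\{p,d\}}\leq G(p,d)\leq\sqrt{eB(p,d)} .
$$
In particular, for all real $p\geq\max\{2,\log d\}$,
$$
B(p,d)\asymp d\min\{p,d\},\qquad G(p,d)\asymp\min\{\sqrt{pd},\,d\},
$$
with absolute implied constants.
\end{thm}

The last assertion holds because $d^{\gamma(p,k)}\leq d^{2/p}\leq e^2$ when $p\geq\log d$. For fixed $p$ one can also use even values of $k$, at the price of a logarithm.

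\begin{thm}
\label{second}
Let $2\leq p<\infty$ and let $k\geq1$ be an integer with $|p-2k|\leq1$. Then
$$
B(p,d)\leq C_p\,d^{1+\gamma(p,k)}\log^2(2d).
$$
\end{thm}

To compare, recall the result of Eskenazis and Ivanisvili \cite[Theorem 14]{EI2}. For $1<r<\infty$, all $n$, and every real $g\in\cP_D$,
\begin{equation}
\label{EI}
\nor{\Delta g}_r\leq10\,D^{\,1+\frac2\pi\arcsin|1-2/r|}\,\nor g_r .
\end{equation}
For $r=p$ the power of the degree here is $1+\gamma(p,1)$, which tends to $2$ as $p\to\infty$. The power in Theorem \ref{second} is strictly smaller for every $p>3$. It never exceeds $1+1/p$, and its maximum over $p\geq2$ is $1+\frac2\pi\arcsin\frac13<1.22$, attained at $p=3$. We will use \eqref{EI} only for $4/3\leq r\leq4$.

\section{Bellman function}
\label{Bellman}

Fix $p\geq2$ and a positive integer $k$ such that
\begin{equation}
\label{range}
r:=p/k\in[4/3,4].
\end{equation}
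This holds under the hypotheses of either theorem. Note that $|1-2/r|=|p-2k|/p$.

The function we follow along the heat flow is $|a|^p$, $a\in\C$. To estimate its dissipation we write it in a second way. Regard $\C$ as the Euclidean plane and let $H$ be the real Hilbert space $(\R^2)^{\otimes k}$. Then
$$
|a|^p=Q(a^{\otimes k}),\qquad\text{where } Q(X)=|X|^r,\quad X\in H .
$$
It matters that the tensor power is taken over $\R$. For odd $k$ the map $a\mapsto a^{\otimes k}$ is injective, whereas the complex power $a^k$ is not when $k>1$.

Put $j(a)=|a|^{p-2}a$ and $J(X)=|X|^{r-2}X$, with $j(0)=0$ and $J(0)=0$. Thus $J=\nabla Q/r$. The dissipation of $Q$ across an edge with endpoint values $a,b\in\C$ is measured by
$$
\mathcal D(a,b)=\sk{a^{\otimes k}-b^{\otimes k}}{J(a^{\otimes k})-J(b^{\otimes k})} .
$$

\begin{thm}
\label{twopoint}
Assume \eqref{range}. For all $a,b\in\C$,
\begin{enumerate}[{\rm (i)}]
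\item\label{modulus}
$\big(|a|^{p/2}-|b|^{p/2}\big)^2\leq\frac{16}3\,\mathcal D(a,b)$;
\item\label{full}
if $k$ is odd, then $|a-b|\,|j(a)-j(b)|\leq44\,\mathcal D(a,b)$.
\end{enumerate}
\end{thm}

\begin{proof}
By symmetry, homogeneity and rotation invariance we may take $a=1$ and $b=\rho e^{i\psi}$ with $0\leq\rho\leq1$. Write $c=\cos\psi$ and $A=1-\rho^p$. Since $\sk{a^{\otimes k}}{b^{\otimes k}}=(\rho c)^k$,
\begin{align*}
\mathcal D(a,b)&=1+\rho^p-(\rho^k+\rho^{p-k})c^k\\
&=(1-\rho^k)(1-\rho^{p-k})+(\rho^k+\rho^{p-k})(1-c^k).
\end{align*}
By concavity, $1-\rho^{\tau p}\geq\tau A$ for $0<\tau\leq1$. The first product is therefore at least $\frac1r(1-\frac1r)A^2\geq\frac3{16}A^2$. The second is nonnegative, and \eqref{modulus} follows.

Let $k$ be odd. Then $1-c^k\geq1-c$ if $c\geq0$, and $1-c^k\geq1$ if $c<0$. In both cases $1-c^k\geq(1-c)/2$. As $\rho^k+\rho^{p-k}\geq2\rho^{p/2}$, we get
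\begin{equation}
\label{Dlower}
\mathcal D(a,b)\geq\tfrac3{16}A^2+\rho^{p/2}(1-c).
\end{equation}
For $\sigma=\rho$ and for $\sigma=\rho^{p-1}$ we have
$$
|1-\sigma e^{i\psi}|^2=(1-\sigma)^2+2\sigma(1-c)\leq A^2+2(1-c).
$$
Hence the left side of \eqref{full} is at most $A^2+2(1-c)$. If $\rho^{p/2}\geq1/2$, then $1-c\leq2\rho^{p/2}(1-c)$. Otherwise $A\geq3/4$, and $1-c\leq2\leq\frac{32}9A^2$. So in both cases
$$
|a-b|\,|j(a)-j(b)|\leq\tfrac{73}9A^2+4\rho^{p/2}(1-c),
$$
and \eqref{Dlower} gives \eqref{full}.
\end{proof}

We also record an identity. Let $\partial_Sx^A=x^{A\setminus S}$ if $S\subset A$, and $\partial_Sx^A=0$ otherwise. For $0\leq\rho<1$ and any $F:\Omega\to\C$,
\begin{equation}
\label{parseval}
\sum_S(1-\rho^2)^{|S|}\,|T_\rho\partial_SF|^2=T_\rho|F|^2 .
\end{equation}
Indeed, $F(y)=\sum_ST_\rho\partial_SF(x)\prod_{j\in S}(y_j-\rho x_j)$. If the $y_j$ are independent signs with means $\rho x_j$, the products are orthogonal and have squared norms $(1-\rho^2)^{|S|}$.

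\subsection{Setup of the proof}

The theorems will be deduced from three statements. The first bounds the dissipation on $\cP_d$.

\begin{prop}
\label{dissipation}
Assume \eqref{range} and put $\Lambda=(kd)^{1+\gamma(p,k)}$. Let $f\in\cP_d$ and $v=|f|^{p/2}$. Then
\begin{equation}
\label{energy}
\E[v\,\Delta v]\leq54\,\Lambda\nor f_p^p .
\end{equation}
If $k$ is odd, then also
\begin{equation}
\label{radius}
\big|\E\big[\Delta f\ \overline{j(f)}\,\big]\big|\leq440\,\Lambda\nor f_p^p .
\end{equation}
\end{prop}

For even $k$ only the modulus of $f$ is controlled. The second statement shows that this suffices, up to a logarithm.

\begin{prop}
\label{phase}
Let $p\geq2$ and $f\in\cP_d$ with $\nor f_p=1$. Put $v=|f|^{p/2}$ and $b=\E[v\,\Delta v]$. For $0<t\leq e^{-2}$,
$$
\nor{P_tf}_p\geq\exp\Big(-3e\,t\big(d+b\log^2(1/t)\big)\Big).
$$
\end{prop}

The third supplies the example.

\begin{prop}
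\label{example}
Let $p\geq2$ and $n=4^I$, where $I\geq1$ is an integer. There is a nonzero function $f$ on $\{-1,1\}^n$, of degree at most $4\sqrt n+32n/p$, such that
$$
\nor{\Delta f}_p\geq\frac n4\nor f_p\qquad\text{and}\qquad\nor{\,|\nabla f|\,}_p\geq\frac{\sqrt n}4\nor f_p .
$$
\end{prop}

Under the hypotheses of either theorem we have $k\leq p$ and $\gamma(p,k)\leq2/p$. Since $p^{2/p}<3$, this gives
\begin{equation}
\label{Lambda}
\Lambda\leq3p\,d^{1+\gamma(p,k)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\cP_d$, $|\omega|=1$ and $f_t=e^{t\omega\Delta}f$ for $t\geq0$. Since $f_t\in\cP_d$, inequality \eqref{radius} gives
$$
\frac d{dt}\nor{f_t}_p^p=p\Re\Big(\omega\,\E\big[\Delta f_t\ \overline{j(f_t)}\,\big]\Big)\leq440\,p\Lambda\nor{f_t}_p^p .
$$
Hence $\nor{e^{\zeta\Delta}f}_p\leq e^{440\Lambda|\zeta|}\nor f_p$ for every $\zeta\in\C$. Cauchy's formula on the circle $|\zeta|=1/(440\Lambda)$ yields
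$$
B(p,d)\leq440\,e\Lambda .
$$
This is the Bohnenblust--Karlin bound of a norm by a numerical radius \cite{BK}. By \eqref{Lambda} it proves the upper estimate for $p\leq d$.

For $p>d$ we use the standard bound $B(p,d)\leq d^2$. To see it, take $g$ of norm one in the dual space. The polynomial $z\mapsto\E[g\,T_zf]$ has degree at most $d$ and is bounded by $\nor f_p$ on $[-1,1]$. Its derivative at $1$ is $\E[g\,\Delta f]$, and Markov's inequality applies.

Next consider the gradient. Keep only the terms with $|S|=1$ in \eqref{parseval}, with $\rho=e^{-t}$. This gives $(e^{2t}-1)|\nabla P_tF|^2\leq P_t|F|^2$. Take $F=P_{-t}f$ and use that $P_t$ is a contraction on $L^{p/2}$:
$$
\nor{\,|\nabla f|\,}_p\leq(2t)^{-1/2}\nor{P_{-t}f}_p\leq(2t)^{-1/2}e^{tB(p,d)}\nor f_p .
$$
The choice $t=1/(2B(p,d))$ proves $G(p,d)\leq\sqrt{eB(p,d)}$.

For the lower estimates put $M=d\min\{p,d\}$. If $M<256$, the function $f=x_1$ suffices. Otherwise let $n$ be the largest power of $4$ not exceeding $M/64$, so that $n\geq4$ and $n>M/256$. Then $4\sqrt n\leq d/2$ and $32n/p\leq d/2$. The function from Proposition \ref{example} therefore lies in $\cP_d$, and it gives both bounds.
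\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Put $L=54\Lambda$ and $t=1/(L\log^2L)$. Then $L\geq d$, $t\leq e^{-2}$ and $\log(1/t)\leq3\log L$. By \eqref{energy} and Proposition \ref{phase},
$$
\nor f_p\leq e^{30e}\nor{P_tf}_p\qquad\text{for all }f\in\cP_d .
$$
In other words, $P_{-t}$ has norm at most $e^{30e}$ on $\cP_d$. Symmetric Markov semigroups are analytic on $L^p$ with constants depending only on $p$ \cite[Chapter III]{S}, that is, $\nor{\Delta P_t}_{p\to p}\leq C_p/t$. Consequently
$$
\nor{\Delta f}_p=\nor{\Delta P_tP_{-t}f}_p\leq C_p\,e^{30e}L\log^2L\,\nor f_p ,
$$
and \eqref{Lambda} finishes the proof.
\end{proof}

The three propositions are proved, in order, in the next three sections.

\section{Proof of Proposition \ref{dissipation}}

Let $F=f^{\otimes k}:\Omega\to H$. Its coordinates $F_i$ are products of $k$ factors, each equal to $\Re f$ or $\Im f$. So they are real functions in $\cP_{kd}$.

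Apply \eqref{EI} to $\sum_ig_iF_i$, where the $g_i$ are independent standard Gaussian variables. Raise the inequality to the power $r$ and average over the $g_i$. The mean of $|\sum_ig_iX_i|^r$ is a constant multiple of $|X|^r$, so the constant cancels and
$$
\nor{\Delta F}_{L^r(H)}\leq10\Lambda\nor F_{L^r(H)} .
$$
Since $\nor F_{L^r(H)}^r=\nor f_p^p$, H\"older's inequality gives
\begin{equation}
\label{total}
\frac14\sum_{l=1}^n\E\,\mathcal D\big(f(x),f(x^{(l)})\big)=\E\sk{\Delta F}{J(F)}\leq10\Lambda\nor f_p^p .
\end{equation}
The equality here holds because the $D_l$ are orthogonal projections. For the same reason,
$$
\E[v\,\Delta v]=\frac14\sum_{l=1}^n\E\big(v(x)-v(x^{(l)})\big)^2
$$
and
$$
\big|\E\big[\Delta f\ \overline{j(f)}\,\big]\big|\leq\frac14\sum_{l=1}^n\E\,\big|f(x)-f(x^{(l)})\big|\,\big|j(f(x))-j(f(x^{(l)}))\big| .
$$
Now \eqref{energy} follows from \eqref{total} and Theorem \ref{twopoint}\,\eqref{modulus}. Likewise, \eqref{radius} follows from \eqref{total} and Theorem \ref{twopoint}\,\eqref{full}. \qed

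\section{Complex time: proof of Proposition \ref{phase}}

We combine a weighted estimate for complex times, in the spirit of Davies \cite{D}, with a conformal mapping of the kind used in \cite{EI2}. A squared logarithm also appears in the theorem of Cortooms \cite{Co} on the companion problem of heat smoothing on tail spaces. That theorem is not used here.

Throughout this section $v\geq0$, $\nor v_2=1$ and $\theta=1-2/p$. Note that $P_sv>0$ everywhere when $s>0$.

\begin{lema}
\label{weighted}
Let $|z|<1$ and $\delta=4(\Im z)^2/(1-|z|^2)$. If $s>0$ and $s\geq\delta/2$, then for every $F:\Omega\to\C$,
$$
\E\big[(P_sv)^{2\theta}\,|T_zF|^2\big]\leq\nor F_p^2 .
$$
\end{lema}

\begin{proof}
Write $z=\rho u$ with $\rho=|z|$ and $|u|=1$. Put $a=P_sv$ and $\tilde a=T_{\bar u}a$. We claim that
\begin{equation}
\label{product}
a\cdot T_zF=T_u\Big(\sum_S\big(\rho(u^2-1)\big)^{|S|}\,\partial_S\tilde a\cdot T_\rho\partial_SF\Big).
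\end{equation}
Both sides are bilinear in $(a,F)$, and on pairs of characters they factor over the coordinates. So it is enough to check $n=1$. For $a=a_0+a_1x$ and $F=F_0+F_1x$, both sides equal
$$
(a_0F_0+za_1F_1)+(a_1F_0+za_0F_1)x .
$$

Observe that $\rho^2|u^2-1|^2=\delta(1-\rho^2)$. By the Cauchy--Schwarz inequality and \eqref{parseval}, the squared modulus of the sum in \eqref{product} is at most $\nor F_\infty^2\sum_S\delta^{|S|}|\partial_S\tilde a|^2$. Since $T_u$ is unitary on $L^2$,
$$
\nor{a\,T_zF}_2^2\leq\nor F_\infty^2\sum_A(1+\delta)^{|A|}e^{-2s|A|}\,|\hat v(A)|^2\leq\nor F_\infty^2 .
$$
Thus the operators $F\mapsto a^wT_zF$ are contractions from $L^\infty$ to $L^2$ when $\Re w=1$. They are contractions on $L^2$ when $\Re w=0$. Stein's interpolation theorem, applied at $w=\theta$, gives the lemma.
\end{proof}

The next lemma shows that the weight $P_sv$ is not much smaller than $v$ on average.

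\begin{lema}
\label{flow}
For $s>0$,
$$
\E\Big[v^2\log\frac{P_sv}v\Big]\geq-s\,\E[v\,\Delta v],
$$
where the integrand is taken to be zero at points where $v=0$.
\end{lema}

\begin{proof}
For $\alpha,\beta>0$ and $X,Y\geq0$ we have Picone's inequality
$$
\Big(\frac{X^2}\alpha-\frac{Y^2}\beta\Big)(\alpha-\beta)=X^2+Y^2-X^2\frac\beta\alpha-Y^2\frac\alpha\beta\leq(X-Y)^2 .
$$
With $u=P_\sigma v$ and $\sigma>0$, it gives
$$
\frac d{d\sigma}\E[v^2\log u]=-\sum_{l=1}^n\E\big[D_l(v^2/u)\,D_lu\big]\geq-\E[v\,\Delta v].
$$
Integrate over $0<\sigma<s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{phase}]
Put $F=P_tf$ and $\kappa=1/\log(1/t)\in(0,1/2]$. Let $\E_\mu$ denote expectation with respect to the probability measure with density $v^2=|f|^p$.

Suppose $z$ and $s$ are as in Lemma \ref{weighted}. Since $v^2=v^{2\theta}|f|^2$, that lemma says
$$
\E_\mu\Big[\Big(\frac{P_sv}v\Big)^{2\theta}\frac{|T_zF|^2}{|f|^2}\Big]\leq\nor F_p^2 .
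$$
Jensen's inequality, Lemma \ref{flow} and $0\leq\theta\leq1$ then give
\begin{equation}
\label{logbound}
\E_\mu\log\frac{|T_zF|}{|f|}\leq\log\nor F_p+sb .
\end{equation}

For $\Re w\geq0$ define
$$
\xi=w^{1+\kappa},\qquad z(w)=\frac{1+\xi}{1-\xi}.
$$
The only pole of $z$ in the closed half-plane is a simple one at $w=1$, and $z\to-1$ at infinity. For fixed $x$, the value $T_zF(x)$ is a polynomial in $z$ of degree at most $d$. Therefore
$$
w\longmapsto\Big(\frac{1-w}{1+w}\Big)^dT_{z(w)}F(x)
$$
is bounded and holomorphic in the half-plane, and continuous up to the boundary.

Let $w_0=(\tanh\frac t2)^{1/(1+\kappa)}$. Then $z(w_0)=e^t$, so $T_{z(w_0)}F=f$. Moreover,
$$
w_0\leq t^{1-\kappa}=et\leq1/e,\qquad\log\frac{1+w_0}{1-w_0}\leq3w_0 .
$$
Let $d\nu(y)=\frac{w_0\,dy}{\pi(w_0^2+y^2)}$ be the Poisson measure of $w_0$. The logarithm of the modulus of a bounded holomorphic function is majorized by its Poisson integral, so
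\begin{equation}
\label{poisson}
\log|f(x)|\leq3dw_0+\int_\R\log|T_{z(iy)}F(x)|\,d\nu(y).
\end{equation}

Now take $w=iy$ with $y\ne0$. Then $\Re\xi=-|\xi|\sin(\pi\kappa/2)\leq-\kappa|\xi|$, and
$$
1-|z|^2=\frac{4|\Re\xi|}{|1-\xi|^2}>0,\qquad\Im z=\frac{2\Im\xi}{|1-\xi|^2}.
$$
Hence
$$
\frac\delta2=\frac{2(\Im\xi)^2}{|\Re\xi|\,|1-\xi|^2}\leq\frac{2|\xi|}{\kappa(1+|\xi|^2)}\leq s(y):=\frac2\kappa\min\{|y|^{1+\kappa},1\}.
$$
So \eqref{logbound} applies with $z=z(iy)$ and $s=s(y)$. Furthermore,
$$
\int_\R s\,d\nu\leq\frac{4w_0}{\pi\kappa}\Big(\int_0^1y^{\kappa-1}dy+\int_1^\infty\frac{dy}{y^2}\Big)\leq\frac{2w_0}{\kappa^2}.
$$
Apply $\E_\mu$ to \eqref{poisson} and insert \eqref{logbound}. The result is
$$
0\leq3dw_0+\log\nor F_p+\frac{2bw_0}{\kappa^2}.
$$
As $w_0\leq et$, this is the required inequality.
\end{proof}

\section{An extremal polynomial: proof of Proposition \ref{example}}

Let $m(x)=\sum_l(1-x_l)/2$ be the number of negative coordinates of $x$. We look for $f=R(m/n)$, where $R$ is a polynomial with $R(0)=1$. We want $R$ to decay just fast enough for the vertex $\mathbf 1=(1,\dots,1)$ to carry half of $\nor f_p^p$. The construction refines the Chebyshev approximation of the AND function due to Nisan and Szegedy \cite{NS}.

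For an integer $N\geq1$ define the Fej\'er polynomial $K_N$ by
$$
K_N(\sin^2\varphi)=\Big(\frac{\sin N\varphi}{N\sin\varphi}\Big)^2 .
$$
It has degree $N-1$, it satisfies $K_N(0)=1$, and
$$
0\leq K_N(u)\leq\min\{1,1/(N^2u)\}\qquad\text{for }0<u\leq1 .
$$
Put
$$
R=\prod_{i=0}^{I-1}\big(K_{2^{i+2}}\big)^{\ell_i},\qquad\ell_i=\Big\lceil\frac{(i+3)\,n}{4^i\,p}\Big\rceil .
$$
Since $m$ has degree one,
$$
\deg f\leq\sum_{i=0}^{I-1}2^{i+2}+\frac{4n}p\sum_{i=0}^\infty\frac{i+3}{2^i}\leq4\sqrt n+\frac{32n}p .
$$

Let $1\leq m\leq n$, and choose $i\in\{0,\dots,I-1\}$ with $4^{-i-1}\leq m/n\leq4^{-i}$. Then $K_{2^{i+2}}(m/n)\leq1/4$, and all the other factors of $R(m/n)$ lie in $[0,1]$. Therefore $0\leq R(m/n)\leq1/4$ and
$$
R(m/n)^p\leq4^{-p\ell_i}\leq4^{-(i+3)m}.
$$
On the other hand,
$$
2^m\binom nm\leq\Big(\frac{2en}m\Big)^m\leq4^{(i+3)m}.
$$
It follows that
$$
\nor f_p^p=2^{-n}\sum_{m=0}^n\binom nmR(m/n)^p\leq2^{-n}\sum_{m=0}^n2^{-m}\leq2^{1-n}.
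$$

At the vertex $\mathbf 1$ we have $D_lf(\mathbf 1)=(1-R(1/n))/2\geq3/8$ for every $l$. This vertex has measure $2^{-n}$, so
$$
\nor{\Delta f}_p\geq\frac{3n}8\,2^{-n/p}\geq\frac{3n}8\,2^{-1/p}\nor f_p\geq\frac n4\nor f_p .
$$
The same computation with $|\nabla f|(\mathbf 1)\geq3\sqrt n/8$ gives the estimate for the gradient. \qed

\begin{thebibliography}{99}

\bibitem{BK} H. F. Bohnenblust, S. Karlin, \emph{Geometrical properties of the unit sphere of Banach algebras}, Ann. of Math. 62 (1955), 217--229.

\bibitem{CCLZ} F. Chen, S. Chewi, J. Lu, M. S. Zhang, \emph{Sharp Gaussian divergence and Bernstein--Markov inequalities}, arXiv:2609.32851.

\bibitem{Co} B. Cortooms, \emph{Almost linear heat smoothing on the Hamming cube for exponents at least two}, preprint (2026), as cited in \cite{HI}.

\bibitem{D} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

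\bibitem{DD} K. Domelevo, P. Durcik, V. Fragkiadaki, O. Klein, D. Oliveira e Silva, L. Slav\'ikov\'a, B. Wr\'obel, \emph{Dimension-free estimates for low degree functions on the Hamming cube}, Studia Math. 280 (2025), 161--173.

\bibitem{EI1} A. Eskenazis, P. Ivanisvili, \emph{Dimension independent Bernstein--Markov inequalities in Gauss space}, J. Approx. Theory 253 (2020), 105377.

\bibitem{EI2} A. Eskenazis, P. Ivanisvili, \emph{Polynomial inequalities on the Hamming cube}, Probab. Theory Related Fields 178 (2020), 235--287.

\bibitem{HI} S. Heilman, P. Ivanisvili, \emph{A counterexample to Mendel--Naor heat smoothing for $1<p<2$}, arXiv:2612.36345.

\bibitem{I} P. Ivanisvili (curator), \emph{A covariance proof of Gaussian Markov--Bernstein inequalities for $p\geq2$}, research note (2026), as cited in \cite{HI}.

\bibitem{IN} P. Ivanisvili, F. Nazarov, \emph{On Weissler's conjecture on the Hamming cube I}, Int. Math. Res. Not. (2022), no. 9, 6991--7020.

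\bibitem{K} E. Kosov, \emph{Dimension-free Markov--Bernstein inequalities for product measures}, arXiv:2606.13575.

\bibitem{NS} N. Nisan, M. Szegedy, \emph{On the degree of Boolean functions as real polynomials}, Comput. Complexity 4 (1994), 301--313.

\bibitem{S} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{V} A. Volberg, \emph{Tail spaces estimates on Hamming cube and Bernstein--Markov inequality}, arXiv:2208.00472.

\bibitem{W} F. B. Weissler, \emph{Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass semigroup}, J. Funct. Anal. 32 (1979), 102--121.

\end{thebibliography}

\end{document}
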